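# Exact Convexification of Nonconvexly Regularized Least-Squares Models by a Design-Free Moreau Enhanced Penalty

Claude

*Autonomous unpublished manuscript*

**Abstract.** With fewer measurements $m$ than unknowns $n$, least squares regularized by the minimax concave (MC) or SCAD penalty is never convex. Known convexity-preserving penalties avoid this by depending on the measurement matrix, and they define different estimators. Starting from the overall-convexity principle of [Abe, Yamagishi, Yamada'20], we construct an explicit penalty that depends on neither the matrix nor the data, vanishes on all $s$-sparse vectors, and makes the cost strongly convex on the whole space under restricted strong convexity. The MC and SCAD estimators thus become the unique solutions of convex problems. For Gaussian matrices, we prove that $m\asymp s\log^2(en/s)$ measurements are necessary and sufficient for such a penalty to exist. For sparse priors, the resulting convex cost attains the exact asymptotic Bayes risk, in a regime where convex penalties are known to fall short of it.

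## 1 Introduction

A basic task in signal processing and statistics is to estimate a sparse vector $x^\star\in\mathbb R^n$ from
$$y=Ax^\star+\varepsilon,\qquad A\in\mathbb R^{m\times n},\quad m<n, \tag{1}$$
where $\varepsilon$ is noise. The usual estimate is a minimizer of
$$J_\Psi(x):=f(x)+\Psi(x),\qquad f(x):=\tfrac12\|y-Ax\|^2. \tag{2}$$
The choice of the penalty $\Psi$ has long been regarded as a trade between the convexity of (2) and the quality of the estimate.

**Example 1.**

(a) (*Convex penalties*) These give tractable problems but biased estimates. For Gaussian $A$, Celentano and Montanari [11] proved a barrier. Under a mild width condition, no convex penalty reaches the risk of Bayes approximate message passing (AMP) unless a Gaussian smoothing of the prior is log-concave. See [25] for rotationally invariant matrices.

(b) (*Separable nonconvex penalties*) SCAD [14] and the MC penalty [27] remove the bias of large entries. Since $A$ has a null space, they make (2) nonconvex [8, 20]. Their theory therefore rests on substitutes for convexity: uniqueness among sparse stationary points [27, 28], uniqueness inside an $\ell_1$ ball [20], path following [26], or a sequence of reweighted convex problems [29].

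(c) (*Quadratic envelopes*) Carlsson, Gerosa and Olsson [9] use the difference between the squared $s$-support norm [2] and the squared Euclidean norm. This penalty vanishes on $s$-sparse vectors. Their cost is still nonconvex, but has no spurious local minimizer when the noise is small.

(d) (*Convexity-preserving penalties*) Selesnick [24] subtracts a generalized Moreau envelope from the $\ell_1$ norm. The LiGME model of Abe, Yamagishi and Yamada [1] extends this to general convex seed functions. The cost stays convex because the curvature of $f$ pays for the concavity of the envelope, through a condition of the form $A^\top A-B^\top B\succeq O$. The matrix $B$ must vanish on the null space of $A$. Hence the penalty is rebuilt for each $A$, and the estimator is not the one in (b).

To our knowledge, it has remained open whether the estimators in (b) can be obtained from a convex cost whose penalty is fixed in advance. We ask:

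- **(Q1)** Is there an explicit penalty, independent of $A$ and $y$ and zero on all $s$-sparse vectors, whose addition makes the cost in (b) convex on $\mathbb R^n$?
- **(Q2)** Does the convex problem return the estimators in (b), and can it be solved from any initial point?
- **(Q3)** How many measurements does such a penalty require?
- **(Q4)** Can a convex cost of the form (2) pass the barrier in (a)?

**Remark 1.**

(a) (On Q1) We keep the principle of [1], but pay for the concavity with the *restricted* curvature of $f$. At each point, our penalty is concave in a few coordinates and strongly curved in the others. Which coordinates are concave depends on the point.

(b) (On Q2) If the penalty may depend on $y$, then linearizing its concave part at the solution trivially gives a convex problem. Independence of the data is what makes the question meaningful.

(c) (On Q3) Sparse recovery needs order $s\log(en/s)$ measurements. We find that design-free convexification costs exactly one more logarithmic factor.

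(d) (On Q4) For the variational objective associated with Bayes AMP, convexity near the AMP solution is proved in [10]. Here we need convexity on the whole space with $m\ll n$.

After the preliminaries, Theorem 1 answers Q1, Theorem 2 and Corollary 2 answer Q2, and Theorem 3 answers Q3. Theorem 4 answers Q4 for sparse priors. Proofs are collected in the appendices.

## 2 Preliminaries

We write $\|\cdot\|$ for the Euclidean norm and $\|x\|_0$ for the number of nonzero entries of $x$. The letters $c,C$ denote positive absolute constants, which may change from line to line. A *Gaussian matrix* has independent $N(0,1/m)$ entries.

### 2.1 Selected elements of convex analysis

A proper lower semicontinuous $F$ is *$\gamma$-weakly convex* if $F+\frac\gamma2\|\cdot\|^2$ is convex, and *$\mu$-strongly convex* if $F-\frac\mu2\|\cdot\|^2$ is convex. We write $\xi\in\partial F(x)$ if $F(x)<\infty$ and
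$$\liminf_{h\downarrow0}\frac{F(x+hd)-F(x)}h\ge\langle\xi,d\rangle\quad\text{for all }d.$$
A point $x$ is *stationary* if $0\in\partial F(x)$. A $\mu$-strongly convex $F$ has a unique minimizer $\hat x$, and
$$\|x-\hat x\|\le\|\xi\|/\mu\qquad(\xi\in\partial F(x)). \tag{3}$$
We denote second differences by $\Delta F(x,d):=F(x+d)+F(x-d)-2F(x)$.

**Fact 1** ([30, Ch. I, §10]). A continuous $F:\mathbb R\to\mathbb R$ is convex if $\limsup_{h\downarrow0}h^{-2}\Delta F(u,h)\ge0$ at every $u$.

A function $f\in C^2(\mathbb R^n)$ has *restricted strong convexity*, RSC$(\alpha,\tau)$, if
$$\langle d,\nabla^2f(x)d\rangle\ge\alpha\|d\|^2-\tau\|d\|_1^2\qquad(x,d\in\mathbb R^n). \tag{4}$$

### 2.2 Selected elements of random measurements and message passing

The restricted isometry constant $\delta_K(A)$ is the least $\delta$ such that $\big|\|Ad\|^2-\|d\|^2\big|\le\delta\|d\|^2$ whenever $\|d\|_0\le K$.

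**Fact 2** (Transfer principle [21]). If $K\ge2$ and $\delta_K(A)\le\delta$, then $f$ in (2) satisfies RSC$(1-\delta,\,2\delta/(K-1))$.

To see this, put $M:=A^\top A-(1-\delta)I$. Let $z$ be the mean of $K$ independent copies of $\|d\|_1\operatorname{sgn}(d_j)\mathbf e_j$, where $j$ is drawn with probability $|d_j|/\|d\|_1$. Since $z$ is $K$-sparse and $M_{jj}\le2\delta$,
$$0\le\mathbb E\langle z,Mz\rangle\le(1-1/K)\langle d,Md\rangle+2\delta\|d\|_1^2/K.$$

**Fact 3** ([15, Ch. 9]). Let $A$ be Gaussian, $K\le n$ and $\delta\in(0,1)$. If $m\ge C\delta^{-2}K\log(en/K)$, then $\delta_K(A)\le\delta$ with probability at least $1-2e^{-c\delta^2m}$.

Let $\pi$ be a law with moments of all orders that is not a point mass. Let $X\sim\pi$ and $U=X+\nu Z$, with $Z\sim N(0,1)$ independent of $X$. Put
$$\eta_\nu(u):=\mathbb E[X\mid U=u],\qquad\operatorname{mmse}(\nu):=\mathbb E(\eta_\nu(U)-X)^2.$$

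**Fact 4** ([17, 12]). We have $\eta_\nu'(u)=\operatorname{Var}(X\mid U=u)/\nu^2>0$ and $d\operatorname{mmse}/d(\nu^2)=\mathbb E\,\eta_\nu'(U)^2$. If $\pi(\{0\})\ge1-p$, then comparison with soft thresholding at $\nu\sqrt{2\log(1/p)}$ gives
$$\mathbb E\,\eta_\nu'(U)=\operatorname{mmse}(\nu)/\nu^2\le2p\log(e/p).$$

In the *Bayesian setting*, $A$ is Gaussian, $m/n\to\varrho$, and the entries $x_j^\star\sim\pi$ and $\varepsilon_i\sim N(0,\sigma^2)$, $\sigma>0$, are independent of each other and of $A$. The state evolution equation is
$$\nu^2=\sigma^2+\operatorname{mmse}(\nu)/\varrho. \tag{5}$$

**Fact 5** ([3, 23]; see [11, §2]). If (5) has a unique solution $\nu$, then the Bayes risk $n^{-1}\mathbb E\|\mathbb E[x^\star\mid A,y]-x^\star\|^2$ tends to $\operatorname{mmse}(\nu)$.

**Fact 6** (State evolution [6, Theorem 1]). Let $\nu$ solve (5), suppose $\eta:=\eta_\nu$ is Lipschitz, and put $b:=\mathbb E\eta'(U)/\varrho$. Start from $z^{-1}=0$ and $u^0=x^\star+\nu g$, with $g$ an independent standard Gaussian vector, and iterate
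$$x^k=\eta(u^k),\qquad z^k=y-Ax^k+bz^{k-1},\qquad u^{k+1}=x^k+A^\top z^k. \tag{6}$$
There are jointly Gaussian $Z_k\sim N(0,\nu^2)$, independent of $X$, such that for $k\ge1$
$$D_k:=\mathbb E(Z_{k+1}-Z_k)^2=\varrho^{-1}\mathbb E\big(\eta(X+Z_k)-\eta(X+Z_{k-1})\big)^2.$$
In probability, $n^{-1}\|u^{k+1}-u^k\|^2\to D_k$ and $m^{-1}\|z^k-z^{k-1}\|^2\to D_k$. Also $n^{-1}\sum_jF(x_j^\star,u_j^k)\to\mathbb EF(X,U)$ for every pseudo-Lipschitz $F$ of order two.

## 3 Exactly convexified model and proximal algorithm

### 3.1 Exactly convexified model

Fix an integer $1\le s<n$, and set
$$\ell:=\log(en/s),\qquad r:=\frac{2\ell}{2\ell-1}\in(1,2),\qquad\omega:=\frac2r-1=1-\frac1\ell.$$

**Definition 1** (Exact convexifier). Let $\psi_0:=0$ and, for $t>0$,
$$\psi_t(u):=\begin{cases}t^{2-r}|u|^r/r-u^2/2,&|u|\le t,\\ \omega t^2/2,&|u|>t.\end{cases}$$

(a) For $a\ge0$, the *convexifier* is
$$\Phi_{s,a}(x):=\max_{t\ge a}\Big\{\sum_{j=1}^n\big[\psi_t(x_j)-\psi_a(x_j)\big]-\frac{s\omega}2(t^2-a^2)\Big\},\qquad\Phi_s:=\Phi_{s,0}. \tag{7}$$

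(b) For $\kappa>0$, the *exactly convexified model* is the minimization of
$$J:=f+\Psi+\kappa\Phi_{s,a}. \tag{8}$$

Define the soft count $N_t(x):=\sum_j\min\{|x_j|/t,1\}^r$, with $N_0(x):=\|x\|_0$. It is nonincreasing in $t$. The $t$-derivative of the expression in braces in (7) is $\omega t(N_t(x)-s)$. Hence the maximum is attained at $t(x):=\min\{t\ge a:N_t(x)\le s\}$, and
$$\Phi_{s,a}(x)=\omega\int_a^\infty t\,\big(N_t(x)-s\big)_+\,dt. \tag{9}$$
So $\Phi_{s,a}$ is continuous and nonnegative, and can be evaluated by sorting. It vanishes exactly on
$$\mathcal S_{s,a}:=\{x:N_a(x)\le s\}.$$
For $a=0$ this is the set of $s$-sparse vectors. A positive $a$ also admits approximately sparse vectors, and is needed only in Section 4.2.

**Example 2** (Relation to known penalties). The function $t^{2-r}|\cdot|^r/r-\psi_t$ is convex with a 1-Lipschitz derivative, so it is a Moreau envelope. Thus $\psi_t$ is a Moreau enhancement of a power seed.

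If $r$ and $\omega$ are replaced by $1$, then $\psi_t$ becomes the MC penalty, and $\Phi_s$ becomes the penalty $Q_s$ of Example 1(c), up to normalization. That choice gives the small entries no positive curvature. Our exponent, slightly above one, is borrowed from mirror descent on the $\ell_1$ ball [5].

Let $G_0(u):=u^2/2$. For $a>0$, define $G_a\in C^2(\mathbb R)$ by $G_a(0)=G_a'(0)=0$ and
$$G_a''(u)=\min\big\{\max\{1,a/|u|\},\,n/s\big\}.$$

**Lemma 1.** Let $H(x):=\sum_jG_a(x_j)+\Phi_{s,a}(x)$. For all $x,d\in\mathbb R^n$, the function
$$h\mapsto H(x+hd)-\frac{h^2\|d\|_1^2}{16s\ell}$$
is convex on $\mathbb R$.

*Proof.* See Appendix A.

For $a=0$, the function $H$ equals $\frac12\|x\|^2$ on sparse vectors and yet is strongly convex with respect to the $\ell_1$ norm. This repairs the deficit $\tau\|d\|_1^2$ in (4).

**Theorem 1** (Overall convexity and exactness). Let $f$ be any function satisfying RSC$(\alpha,\tau)$, and let $\Psi$ be proper and lower semicontinuous. Suppose that $\kappa\ge8s\ell\tau$, $\mu>0$, and
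$$\Psi(x)+\frac{\alpha-\mu}2\|x\|^2-\kappa\sum_jG_a(x_j)\quad\text{is convex.} \tag{10}$$
For $a=0$, this says that $\Psi$ is $(\alpha-\mu-\kappa)$-weakly convex. Then:

(a) $J$ is $\mu$-strongly convex on $\mathbb R^n$.

(b) $J=J_\Psi$ on $\mathcal S_{s,a}$, and the minimizer $\hat x$ of $J$ satisfies
$$\|\hat x-x\|\le\operatorname{dist}\big(0,\partial J_\Psi(x)\big)/\mu\qquad(x\in\mathcal S_{s,a}).$$
In particular, any stationary point of $J_\Psi$ in $\mathcal S_{s,a}$ equals $\hat x$.

*Proof.* See Appendix B.

The same construction applies to rank.

**Proposition 1** (Low-rank matrices). On $\mathbb R^{n\times n}$, let $f$ satisfy (4) with the Frobenius and nuclear norms in place of $\|\cdot\|$ and $\|\cdot\|_1$. Let $\kappa\ge16s\ell\tau$ and $\mu>0$, and let $\Psi$ be $(\alpha-\mu-\kappa)$-weakly convex. Then Theorem 1(a) and (b) hold with $\Phi_s$ applied to the singular values, and with $\mathcal S_{s,0}$ replaced by the matrices of rank at most $s$.

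*Proof.* See Appendix B.

### 3.2 A proximal algorithm and its global convergence

From here on, $f$ is the least-squares term in (2) unless stated otherwise.

> **Algorithm 1.** Choose $\beta\ge\|A\|_{\rm op}^2$ and any $x_0$ with $\Psi(x_0)<\infty$. For $k=0,1,\dots$, set
> $$x_{k+1}\leftarrow\arg\min_x\Big\{\langle\nabla f(x_k),x\rangle+\frac\beta2\|x-x_k\|^2+\Psi(x)+\kappa\Phi_{s,a}(x)\Big\}.$$

**Theorem 2.** Under the assumptions of Theorem 1, the iterates are well defined, and
$$\frac\mu2\|x_k-\hat x\|^2\le J(x_k)-J(\hat x)\le\Big(\frac\beta{\beta+\mu}\Big)^k\big(J(x_0)-J(\hat x)\big).$$

*Proof.* See Appendix B.

**Remark 2** (Computing a step). Algorithm 1 is the standard proximal gradient method. Suppose $\Psi$ is separable and $\gamma$-weakly convex, and $\beta>\gamma+\kappa$. By (7), each step is a saddle problem that is separable and strongly convex in $x$, and concave in $t^2$. It therefore reduces to a one-dimensional concave maximization, each evaluation of which consists of $n$ scalar proximal steps. In contrast to Example 1(b), no side constraint, warm start or continuation is used.

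### 3.3 How to choose $\kappa$, and how many measurements are needed

Put $K:=\lceil16s\ell\rceil+1$.

**Corollary 1.** If $\delta_K(A)\le\delta$, then $f$ satisfies RSC$(1-\delta,\,\delta/(8s\ell))$, so Theorem 1 applies with $\kappa=\delta$. In particular, for every $\gamma$-weakly convex $\Psi$ with $\gamma<1-2\delta$, the cost $f+\Psi+\delta\Phi_s$ is $(1-2\delta-\gamma)$-strongly convex.

*Proof.* Apply Fact 2. ∎

The MC penalty with level $\lambda>0$ and concavity $\gamma$ is $\Psi_{\rm MC}(x):=\sum_j\phi(x_j)$. Here $\phi(u)=\lambda|u|-\gamma u^2/2$ for $|u|\le\lambda/\gamma$, and $\phi(u)=\lambda^2/(2\gamma)$ otherwise.

**Theorem 3** (Optimal sample size). Let $A$ be Gaussian and $\gamma\in(0,1)$.

(a) Suppose $m\ge C(1-\gamma)^{-2}s\log^2(en/s)$. With probability at least $1-2e^{-c(1-\gamma)^2m}$, the cost $f+\Psi+\frac{1-\gamma}3\Phi_s$ is strongly convex for all $y$ and all $\gamma$-weakly convex $\Psi$.

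(b) Let $2\le s\le n/4$ and $m\ge4/\gamma$. Let $P:\mathbb R^n\to[0,\infty]$ be any function that does not depend on $A$ and vanishes on all $s$-sparse vectors. If $\frac12\|A\cdot\|^2+\Psi_{\rm MC}+P$ is convex with probability at least $1-\gamma/8$, then
$$m\ge c\,\gamma\,s\log^2(en/s).$$

*Proof.* See Appendix C.

Part (b) assumes neither symmetry nor computability of $P$. For fixed $\gamma$, no design-free penalty improves on the sample size of $\Phi_s$ by more than a constant factor.

## 4 Estimation scenarios

### 4.1 MC, SCAD and best subset selection

Call $\phi$ *admissible* if it is even, $\lambda$-Lipschitz, $\gamma$-weakly convex and differentiable away from $0$, with $\phi(0)=0$ and $\phi'(0+)=\lambda>0$. The MC and SCAD penalties are admissible. Let $x^\star$ have support $S$ of size $s_\star\ge1$, and let $x^{\rm o}$ be the *oracle estimator*, that is, the least-squares fit on $S$.

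**Corollary 2.** Let $\delta_K(A)\le\delta$ and $0<\gamma<1-2\delta$, and let $\hat x$ minimize $f+\Psi+\delta\Phi_s$. In (a) and (b), $\Psi(x)=\sum_j\phi(x_j)$ with $\phi$ admissible.

(a) (*Exact reformulation*) Let $s\ge38s_\star$ and $\lambda\ge2\|A^\top\varepsilon\|_\infty$. Then $\hat x$ is $s$-sparse and is the only $s$-sparse stationary point of $J_\Psi$. It minimizes $J_\Psi$ over all $s$-sparse vectors, and
$$\|\hat x-x^\star\|\le\frac{3\lambda\sqrt{s_\star}}{1-\delta-\gamma}.$$

(b) (*Oracle property*) Let $s\ge s_\star$, $\varepsilon\sim N(0,\sigma^2I)$ and $\lambda=3\sigma\sqrt{\log n}$. Suppose $\phi$ is constant on $[u_0,\infty)$ and $\min_{j\in S}|x_j^\star|>u_0+\lambda$. Then $\hat x=x^{\rm o}$ with probability at least $1-2/n$.

(c) (*Best subset selection*) Let $s=s_\star$ and $\Psi=\gamma Q_s$. If
$$\|A^\top(y-Ax^{\rm o})\|_\infty<\gamma\min_{j\in S}|x_j^{\rm o}|,$$
then $\hat x=x^{\rm o}$, and this is the unique minimizer of $f$ over $s$-sparse vectors.

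*Proof.* See Appendix D.

**Remark 3.** Guarantees of this kind are known for suitable stationary points of the nonconvex costs [9, 20, 26–29]. What is new is that one globally convex cost delivers them.

Theorem 1 also covers indefinite quadratic data terms, which arise with noisy or missing covariates [19]. Take $a=0$, an admissible $\phi$, $s\ge s_\star$ and $\lambda\ge\|\nabla f(x^\star)\|_\infty$. Then Theorem 1(b) at $x=x^\star$ gives $\|\hat x-x^\star\|\le2\lambda\sqrt{s_\star}/\mu$, without the $\ell_1$ side constraint used in [19].

### 4.2 Attaining the Bayes risk

Consider the Bayesian setting with $\pi(\{0\})\ge1-p$ and $p\le1/2$. Put
$$\Lambda:=\max\Big\{\log(e/p),\ \sup\{\eta_v'(u):u\in\mathbb R,\ \sigma^2\le v^2\le2\sigma^2\}\Big\}.$$
Given a solution $\nu$ of (5), let $\eta$ and $b$ be as in Fact 6, and let $\Theta(u):=\int_0^u\eta$. Following the correspondence between denoisers and penalties in [16], define
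$$\Psi(x):=(1-b)\sum_j\big[\Theta^*(x_j)-x_j^2/2\big], \tag{11}$$
where $\Theta^*$ is the convex conjugate of $\Theta$.

**Theorem 4.** There is an absolute constant $C$ with the following property. If $Cp\Lambda^5\le\varrho\le1$, then (5) has a unique solution $\nu$. Take $\Psi$ in (11) and
$$a=\nu,\qquad s=\lceil7\Lambda pn\rceil,\qquad\kappa=1/(150\Lambda).$$
With probability tending to one, $J$ is $\kappa$-strongly convex for every $y$. Its minimizer satisfies
$$n^{-1}\|\hat x-x^\star\|^2\to\operatorname{mmse}(\nu)\quad\text{in probability},$$
and this limit is the asymptotic Bayes risk.

*Proof.* See Appendix E.

The penalty $\Psi+\kappa\Phi_{s,a}$ is permutation invariant and independent of $A$ and $y$. It differs from the penalties in [11] in that only the overall cost is convex. By Tweedie's formula, the law of $U$ fails to be log-concave exactly when $\sup\eta_\nu'>1$. In that case the convex penalties covered by [11] have strictly larger risk.

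**Example 3** (Bernoulli–Gaussian prior). Let $\pi=(1-p)\delta_0+pN(0,w^2)$. Put
$$\rho:=\frac{w^2}{w^2+v^2},\qquad M:=\log\frac{1-p}{p\sqrt{1-\rho}},\qquad o:=\frac{\rho u^2}{2v^2}-M,\qquad q:=\frac1{1+e^{-o}}.$$
Then $\eta_v(u)=\rho qu$, and
$$\eta_v'(u)=\rho q+2\rho(o+M)q(1-q)\le2+M/2.$$
Hence $\Lambda\le2+\log(1/p)+\frac14\log(1+w^2/\sigma^2)$. So Theorem 4 applies once $m/n$ exceeds the sparsity fraction $p$ by a polylogarithmic factor.

At $o=0$ we have $\eta_v'=\rho(1+M)/2$. This exceeds $1$ for all $v^2\le2\sigma^2$ if $p\le e^{-4}$ and $w^2\ge2\sigma^2$. In that range the convex model (8) passes the barrier of [11].

## 5 Conclusion

One explicit penalty turns restricted strong convexity into overall strong convexity without changing the cost on sparse vectors. It gives exact convex reformulations of MC and SCAD regression, at a sample size that is optimal among design-free penalties. It also gives a convex regularized least-squares estimator that attains the Bayes risk for sparse priors.

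The results have limits. Condition (4) holds with high probability for random designs, but we have no efficient test of it for a given matrix, whereas the matrix inequality of [1] is easy to check. The constants are not optimized, and we report no numerical experiments. Theorem 4 does not cover dense priors or sampling ratios close to the AMP threshold. We also do not know whether an explicit design-dependent convexifier can remove the second logarithm.

## Appendix A. Proof of Lemma 1

First let $a>0$. Fix $x$ and $d$, and put $t:=t(x)\ge a$, so that $N_t(x)\le s$. Let $k:=G_a+\psi_t-\psi_a$. By (7),
$$H(z)\ge\sum_jk(z_j)-\frac{s\omega}2(t^2-a^2)\quad\text{for all }z,\text{ with equality at }z=x. \tag{12}$$

**Step 1: curvature of $k$.** Put
$$\theta(u):=\min\{|u|/t,1\},\qquad\chi(u):=(r-1)\min\{\theta(u)^{r-2},\,n/s\},$$
with $\chi(0):=(r-1)n/s$. The function $\chi$ is continuous, even, and nonincreasing in $|u|$.

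The function $k$ is $C^1$, and it is $C^2$ off $\{0,\pm a,\pm t\}$. Since $\psi_t''(u)=(r-1)(t/|u|)^{2-r}-1$ for $0<|u|<t$, we have $k''\ge\chi$ in each of the three ranges:

- For $|u|>t$, we have $k''=1\ge r-1=\chi$.
- For $a<|u|<t$, we have $k''=(r-1)\theta^{r-2}\ge\chi$.
- For $0<|u|<a$,
$$k''=\min\{a/|u|,n/s\}+(r-1)\big[\theta^{r-2}-(a/|u|)^{2-r}\big].$$
The bracket is nonnegative. If $a/|u|\ge n/s$, then $k''\ge n/s\ge\chi$. Otherwise, $a/|u|\ge(r-1)(a/|u|)^{2-r}$ gives $k''\ge(r-1)\theta^{r-2}\ge\chi$.

Let $\tilde k\in C^2$ satisfy $\tilde k''=\chi$ and $\tilde k(0)=\tilde k'(0)=0$. Then $k-\tilde k$ is even and convex, so (12) gives
$$\liminf_{h\downarrow0}h^{-2}\Delta H(x,hd)\ge\sum_j\chi(x_j)d_j^2. \tag{13}$$

**Step 2: sum of the reciprocal curvatures.** Write $\theta_j:=\theta(x_j)$. We have $\sum_j\theta_j^r=N_t(x)\le s$ and $2-r=r\omega$. Hölder's inequality gives
$$\sum_j\theta_j^{2-r}\le n^{1-\omega}s^\omega=s(n/s)^{1/\ell}\le es.$$
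Since $(r-1)^{-1}=2\ell-1$,
$$\sum_j\frac1{\chi(x_j)}\le(2\ell-1)\sum_j\Big(\theta_j^{2-r}+\frac sn\Big)\le(2\ell-1)(e+1)s\le8s\ell. \tag{14}$$

By Cauchy–Schwarz, the right side of (13) is at least $\|d\|_1^2/(8s\ell)$. As $x$ was arbitrary, Fact 1 proves the lemma for $a>0$.

As $a\downarrow0$, we have $G_a\to G_0$ and, by (9), $\Phi_{s,a}\to\Phi_s$ pointwise. Convexity passes to the limit. ∎

## Appendix B. Proofs of Theorem 1, Proposition 1 and Theorem 2

**Proof of Theorem 1.** We have
$$J-\frac\mu2\|\cdot\|^2=\Big[f-\frac\alpha2\|\cdot\|^2+\kappa H\Big]+\Big[\Psi+\frac{\alpha-\mu}2\|\cdot\|^2-\kappa\sum_jG_a(x_j)\Big].$$
The second bracket is convex by (10). On a line $x+hd$, the function $f-\frac\alpha2\|\cdot\|^2$ has second derivative at least $-\tau\|d\|_1^2$. By Lemma 1, $\kappa H$ is strongly convex on that line with modulus $\kappa\|d\|_1^2/(8s\ell)\ge\tau\|d\|_1^2$. So the first bracket is convex, which proves (a).

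We have $J\ge J_\Psi$ everywhere, with equality on $\mathcal S_{s,a}$. Hence $\partial J_\Psi(x)\subset\partial J(x)$ for $x\in\mathcal S_{s,a}$, and (3) gives (b). ∎

**Proof of Proposition 1.** It suffices to prove Lemma 1 for $H$ applied to singular values, with the nuclear norm $\|\cdot\|_*$ and with $32$ in place of $16$. The preceding proof then applies unchanged. As before, we may assume $a>0$.

Fix matrices $X$ and $D$, and define $k,\tilde k,\chi$ from the singular values of $X$. The sum of the even convex function $k-\tilde k$ over the singular values is a convex function of the matrix [18]. By (12), it remains to bound the second derivative of the corresponding sum for $\tilde k$.

That sum equals $\frac12\operatorname{tr}\tilde k(\bar X+h\bar D)$, where $\bar X:=\begin{pmatrix}0&X\\X^\top&0\end{pmatrix}$ and $\bar D$ is defined likewise. Work in an eigenbasis of $\bar X$. Its eigenvalues $\zeta_i$ are the singular values of $X$ taken with both signs. By the Daleckii–Krein formula [7, §V.3], the second derivative at $h=0$ is $\frac12\sum_{i,j}\chi_{ij}\bar D_{ij}^2$, where $\chi_{ij}$ is the mean of $\chi$ between $\zeta_i$ and $\zeta_j$.

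Put $w_i:=1/\chi(\zeta_i)$. The monotonicity of $\chi$ gives $\chi_{ij}\ge1/(w_i+w_j)$, and (14) gives $\sum_iw_i\le16s\ell$. Choose an orthogonal $V$ with $\langle V,\bar D\rangle=\|\bar D\|_*=2\|D\|_*$. Then
$$4\|D\|_*^2\le\Big(\sum_{i,j}\chi_{ij}\bar D_{ij}^2\Big)\Big(\sum_{i,j}(w_i+w_j)V_{ij}^2\Big)\le32s\ell\sum_{i,j}\chi_{ij}\bar D_{ij}^2.$$
The second derivative is therefore at least $\|D\|_*^2/(16s\ell)$, and Fact 1 applies. ∎

**Proof of Theorem 2.** Up to a constant, the function minimized in Algorithm 1 is
$$J(x)+\tfrac12\big\langle x-x_k,(\beta I-A^\top A)(x-x_k)\big\rangle,$$
which is strongly convex. Hence $x_{k+1}$ is well defined, and $J(x_{k+1})\le J(x)+\frac\beta2\|x-x_k\|^2$ for all $x$.

Take $x=x_k+\vartheta(\hat x-x_k)$ with $\vartheta=\mu/(\mu+\beta)$, and apply strong convexity to $J(x)$. The quadratic terms cancel because $\beta\vartheta^2=\mu\vartheta(1-\vartheta)$. This leaves
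$$J(x_{k+1})-J(\hat x)\le(1-\vartheta)\big(J(x_k)-J(\hat x)\big).$$
The first inequality of the theorem follows from strong convexity. ∎

## Appendix C. Proof of Theorem 3

**Proof of (a).** The number $K':=\min\{K,n\}$ satisfies $s\le K'\le18s\ell$, so $K'\log(en/K')\le18s\ell^2$. Apply Fact 3 and Corollary 1 with $\delta=(1-\gamma)/3$.

**Proof of (b).** We follow a martingale from a dense vector to $s$-sparse ones, in the spirit of the martingale characterization of uniform convexity [22]. Its steps are chosen so that $A$ sees little of their movement in the first coordinate.

Put $R:=\Psi_{\rm MC}+P$, and let $\mathcal C$ be the set of matrices for which the cost is convex. The sparse vectors have convex hull $\mathbb R^n$ and $\mathcal C$ is nonempty, so $P$ is finite. For $A\in\mathcal C$,
$$\Delta R(x,d)\ge-\|Ad\|^2. \tag{15}$$
Since $\mathbb E\|Ad\|^2=\|d\|^2$ and $\mathbb P(\mathcal C)\ge1/2$, for each $d$ some $A\in\mathcal C$ has $\|Ad\|^2\le2\|d\|^2$. Thus
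$$\Delta R(x,d)\ge-2\|d\|^2\quad\text{for all }x,d. \tag{16}$$
Let $\bar R$ and $\bar P$ be the averages of $R$ and $P$ over all signed permutations of the coordinates. Then $\bar R=\Psi_{\rm MC}+\bar P$.

**Step 1: the directions.** Let
$$L:=\Big\lfloor\log_2\frac{n-1}{s-1}\Big\rfloor-1,\qquad k_i:=2^i(s-1)\quad(0\le i\le L).$$
Since $n\ge4s$, we have $L\ge1$ and $L\ge c\ell$.

For a Gaussian matrix with columns $A_j$, put $v:=A_1/\|A_1\|$ and $\xi_j:=\langle A_j,v\rangle$ for $j\ge2$. The $\xi_j$ are independent $N(0,1/m)$ variables, independent of $A_1$. Let $T_i$ index the $k_i$ largest $|\xi_j|$, and let $M_i$ be the mean of these values.

The $n-1$ indices contain $k_i$ disjoint groups of size $2^{L+1-i}$. Taking the maximum in each group gives $\mathbb EM_i\ge c\sqrt{(L+1-i)/m}$. For $b>0$, set $g_i:=b\,\mathbb EM_i/\mathbb E\|A_1\|$. As $\mathbb E\|A_1\|\le1$,
$$\sum_{i=1}^Lg_i^2\ge c\,b^2\ell^2/m. \tag{17}$$

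For $1\le i\le L$, let $B',B''\subset\{2,\dots,n\}$ be disjoint sets of size $k_{i-1}$, and put
$$d_i:=g_i\mathbf e_1+\frac b{k_i}(\mathbf 1_{B'}-\mathbf 1_{B''}).$$
A signed permutation $\Pi_i(A)$ maps $d_i$ to $g_i\mathbf e_1-\frac b{k_i}\sum_{j\in T_i}\operatorname{sgn}(\xi_j)\mathbf e_j$. Therefore
$$A\Pi_i(A)d_i=\big(g_i\|A_1\|-bM_i\big)v-\frac b{k_i}\sum_{j\in T_i}\operatorname{sgn}(\xi_j)(A_j-\xi_jv).$$

The coefficient of $v$ has mean zero. By the Gaussian Poincaré inequality, its variance is at most $g_i^2/m+b^2/(k_im)$. Given $A_1$ and the $\xi_j$, the vectors $A_j-\xi_jv$ are independent, centered and orthogonal to $v$, with mean square norm $(m-1)/m$. Hence
$$\mathbb E\|A\Pi_i(A)d_i\|^2\le g_i^2/m+b^2/k_i. \tag{18}$$

**Step 2: symmetrization.** Let $\Pi_0$ be a uniform signed permutation independent of $A$. The matrix $A\Pi_0$ is Gaussian and independent of $\Pi_0$. So $\Pi:=\Pi_0\,\Pi_i(A\Pi_0)$ is uniform, and $\mathbb E\|A\Pi d_i\|^2$ obeys the bound (18).

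Apply (15) on $\mathcal C$ and (16) off $\mathcal C$ to the pair $(\Pi x,\Pi d_i)$, and take expectations. Using $\|d_i\|^2=g_i^2+b^2/k_i$, $m\ge4/\gamma$ and $\mathbb P(\mathcal C^c)\le\gamma/8$, we obtain for every $x$
$$\Delta\bar R(x,d_i)\ge-\frac{g_i^2}m-\frac{b^2}{k_i}-\frac\gamma4\|d_i\|^2\ge-\frac\gamma2g_i^2-\frac{2b^2}{k_i}. \tag{19}$$

**Step 3: telescoping.** Let $V_i(u):=\bar P\big(u\mathbf e_1+\frac b{k_i}\mathbf 1_B\big)$, where $B\subset\{2,\dots,n\}$ has size $k_i$. By symmetry, $V_i$ does not depend on $B$. We have $V_0=0$ and $V_L\ge0$.

Take $b$ so small that $b\le\lambda/\gamma$ and $\sum_ig_i\le\lambda/(2\gamma)$. Set $u_L:=\lambda/(2\gamma)$ and $u_{i-1}:=u_i\pm g_i$, with independent fair signs. For $x=u_i\mathbf e_1+\frac b{k_i}\mathbf 1_{B'\cup B''}$, the points $x$ and $x\pm d_i$ lie in $[0,\lambda/\gamma]^n$. Hence $\Delta\Psi_{\rm MC}(x,d_i)=-\gamma\|d_i\|^2\le-\gamma g_i^2$, and (19) gives
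$$V_{i-1}(u_i+g_i)+V_{i-1}(u_i-g_i)-2V_i(u_i)\ge\frac\gamma2g_i^2-\frac{2b^2}{k_i}.$$
Take expectations and sum over $i$. The left sides add up to $-2V_L(u_L)\le0$, so
$$\frac\gamma2\sum_ig_i^2\le\frac{2b^2}{s-1}\le\frac{4b^2}s.$$
Together with (17), this proves $m\ge c\gamma s\ell^2$. ∎

## Appendix D. Proof of Corollary 2

**Proof of (a).** We show that $J_\Psi$ has a sparse stationary point, by a counting argument of the type used in [28]. Admissibility gives $\phi(u)\ge\lambda|u|-\gamma u^2/2$, and $\phi'(u)\ge\lambda-\gamma u$ for $u>0$.

The cost $J_\Psi$ is coercive on the closed set of $s$-sparse vectors, so it has a minimizer $x^\circ$ there. Put $z:=x^\circ-x^\star$ and $w:=A^\top\varepsilon$. Note that $\|z\|_0\le2s\le K$. From $J_\Psi(x^\circ)\le J_\Psi(x^\star)$,
$$\frac{1-\delta}2\|z\|^2\le\sum_j\big[w_jz_j+\phi(x_j^\star)-\phi(x_j^\circ)\big]\le\frac32\lambda\sqrt{s_\star}\,\|z\|+\frac\gamma2\|z\|^2.$$
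Here the terms with $j\in S$ are at most $\frac32\lambda|z_j|$, and the others are at most $\frac\gamma2z_j^2$. Thus
$$\|z\|\le\frac{3\lambda\sqrt{s_\star}}{1-\delta-\gamma}\le\frac{3\lambda\sqrt{s_\star}}\delta.$$

Let $T:=\operatorname{supp}(x^\circ)\setminus S$. For $j\in T$, optimality in coordinate $j$ reads
$$w_j-\big((A^\top A-I)z\big)_j=z_j+\phi'(z_j).$$
The right side has modulus at least $\lambda$, and $|w_j|\le\lambda/2$. Since $T\subset\operatorname{supp}(z)$, restricted isometry gives
$$|T|\lambda^2/4\le\delta^2\|z\|^2\le9\lambda^2s_\star.$$
Therefore $\|x^\circ\|_0\le37s_\star<s$, so $x^\circ$ minimizes $J_\Psi$ along every coordinate line. As $f$ is smooth and $\Psi$ is separable, $x^\circ$ is stationary. Theorem 1(b) gives $\hat x=x^\circ$ and the uniqueness.

**Proof of (b).** The variables $x_j^{\rm o}-x_j^\star$ for $j\in S$, and $(A^\top(y-Ax^{\rm o}))_j$ for $j\notin S$, are centered Gaussian with variance at most $2\sigma^2$. With probability at least $1-2/n$, all $n$ of them have modulus at most $\lambda$. Then $\phi'(x_j^{\rm o})=0$ on $S$, and $x^{\rm o}$ is stationary. Apply Theorem 1(b).

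**Proof of (c).** Let $\psi_t^{(1)}$ denote $\psi_t$ with $r=\omega=1$. Then $Q_s(x)=\max_{t\ge0}\{\sum_j\psi_t^{(1)}(x_j)-st^2/2\}$ is 1-weakly convex and vanishes on $s$-sparse vectors.

For $t=\min_{j\in S}|x_j^{\rm o}|$, the expression in braces is a minorant of $Q_s$ that touches it at $x^{\rm o}$. Its subdifferential there is $\{\xi:\xi_S=0,\ \|\xi\|_\infty\le t\}$. So $x^{\rm o}$ is stationary for $J_\Psi$, and $\hat x=x^{\rm o}$. Finally, $J=f$ on $s$-sparse vectors. ∎

## Appendix E. Proof of Theorem 4

**Lemma 2.** Let $\pi(\{0\})\ge1-p\ge1/2$, and suppose $\eta=\eta_\nu$ satisfies $\eta'\le\Lambda$, where $\Lambda\ge\log(e/p)$. Then:

(i) $\eta'(u)\le25\Lambda\max\{\min\{1,|\eta(u)|/\nu\},\,p\}$ for all $u$.

(ii) $\mathbb E\min\{1,|\eta(U)|/\nu\}\le6\Lambda p$.

*Proof.* By scaling, assume $\nu=1$. Let $\mathbb E_u$ denote expectation under the posterior, which is proportional to $e^{ux-x^2/2}\pi(dx)$. Write $\eta=\eta(u)$ and $W:=X-\eta$.

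The second derivative of $h\mapsto\log\mathbb E_ue^{hW}$ is $\eta'(u+h)\le\Lambda$. Hence $\mathbb P_u(|W|>t)\le2e^{-t^2/(2\Lambda)}$, and
$$\mathbb E_u\big[W^2;\,|W|>4\Lambda\big]\le(32\Lambda^2+4\Lambda)e^{-8\Lambda}\le e^{-\Lambda}\le p. \tag{20}$$

(i) The normalizing constant of the posterior is at least $1/2$. So for $u\ge0$ we have $\mathbb E_uX_-\le2p\sup_x|x|e^{-x^2/2}\le2p$. For $u\le0$, the same bound holds for $X_+$. In both cases $\mathbb E_u|X|\le|\eta|+4p$, and so $\mathbb E_u|W|\le2|\eta|+4p$. By (20),
$$\eta'(u)=\mathbb E_uW^2\le4\Lambda(2|\eta|+4p)+p\le25\Lambda\max\{|\eta|,p\}.$$
When $|\eta|>1$, use $\eta'\le\Lambda$ instead.

(ii) Let $q:=\mathbb P_u(X\ne0)$. Since $\mathbb E_uW=0$, (20) gives
$$(1-q)|\eta|=\big|\mathbb E_u[W;X\ne0]\big|\le4\Lambda q+p.$$
Hence $\min\{1,|\eta|\}\le5\Lambda q+p$. The mean of $q$ over $U$ is at most $p$. ∎

**Step 1: the fixed point.** Take $C\ge14$. By Fact 4, $\operatorname{mmse}(v)\le\varrho v^2/2$ for every $v$. So every solution of (5) has $\nu^2\in[\sigma^2,2\sigma^2]$, and the right side of (5) maps this interval into itself. On this interval, its derivative with respect to $\nu^2$ is
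$$\mathbb E\eta_\nu'(U)^2/\varrho\le2p\Lambda^2/\varrho\le1/2. \tag{21}$$
Thus the solution exists and is unique. Also $b\le1/2$. By Fact 5, $\operatorname{mmse}(\nu)$ is the asymptotic Bayes risk.

**Step 2: overall convexity.** Put $\delta:=\kappa=1/(150\Lambda)$. For large $n$, we have $pn\le s\le8\Lambda pn$, $s<n$ and $\ell\le\Lambda$. Hence $\delta^{-2}s\ell^2$ is at most an absolute multiple of $p\Lambda^5n$. If $C$ is large enough, Fact 3 gives $\delta_K(A)\le\delta$ with probability tending to one, as in the proof of Theorem 3(a).

By Corollary 1, it remains to check (10) with $\alpha=1-\delta$ and $\mu=\kappa=\delta$. The interior of the domain of $\Theta^*$ is the interval $\eta(\mathbb R)$, where $(\Theta^*)'=\eta^{-1}$. At the point $\eta(u)$, the scalar function in (10) has second derivative
$$\frac{1-b}{\eta'(u)}+b-2\delta-\delta G_a''(\eta(u))\ \ge\ \frac1{2\eta'(u)}-3\delta G_a''(\eta(u)).$$
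We have $1/G_a''(w)=\max\{\min\{1,|w|/\nu\},s/n\}$. So Lemma 2(i) gives $\eta'(u)G_a''(\eta(u))\le25\Lambda=1/(6\delta)$, and the second derivative is nonnegative. Convexity extends to the endpoints because the closed convex function $\Theta^*$ is continuous on the closure of its domain, in the extended sense. Hence $J$ is $\delta$-strongly convex.

**Step 3: an almost stationary point.** As in [4, 13], we use the iteration (6) only as a proof device. For jointly Gaussian, centered $Z,Z'$ of equal variance and Lipschitz $F$, a Hermite expansion gives
$$\mathbb E\big(F(Z)-F(Z')\big)^2\le\mathbb EF'(Z)^2\;\mathbb E(Z-Z')^2.$$
Apply this conditionally on $X$. By Fact 6 and (21), $D_k\le D_{k-1}/2$, so $D_k\to0$.

By Fact 6 and Lemma 2(ii), for each fixed $k\ge1$,
$$\frac{N_\nu(x^k)}n\le\frac1n\sum_j\min\{1,|x_j^k|/\nu\}\to\mathbb E\min\{1,|\eta(U)|/\nu\}\le6\Lambda p.$$
Thus $x^k\in\mathcal S_{s,\nu}$ with probability tending to one.

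From (11), $\nabla\Psi(x^k)=(1-b)(u^k-x^k)$. From (6), $y-Ax^k=(1-b)z^k+b(z^k-z^{k-1})$ and $A^\top z^k=u^{k+1}-x^k$. Therefore
$$\nabla J_\Psi(x^k)=(1-b)(u^k-u^{k+1})-bA^\top(z^k-z^{k-1}).$$
With probability tending to one, $\|A\|_{\rm op}\le2+\varrho^{-1/2}$. Theorem 1(b) and Fact 6 then give, for any $\epsilon>0$ and with probability tending to one,
$$n^{-1/2}\|\hat x-x^k\|\le C_\varrho\,\delta^{-1}\sqrt{D_k}+\epsilon,$$
where $C_\varrho$ depends only on $\varrho$. Finally, $n^{-1}\|x^k-x^\star\|^2\to\operatorname{mmse}(\nu)$ in probability for every $k$. Letting $k\to\infty$ and $\epsilon\downarrow0$ completes the proof. ∎
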